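\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\title{\bf On the missing $\boldsymbol{(A,R,w)}$ diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We look for the planar convex bodies of least area $A$ with prescribed circumradius $R$ and minimal width $w$. This is the missing piece of the Blaschke--Santal\'o diagram $(A,R,w)$, since the bodies of largest area are known. We solve the problem for every value of $w/2R$ outside the interval $(7/8,(5+\sqrt5)/8)$, whose length is less than $0.03$. On that interval we only obtain a lower bound. For $w/2R\geq 3/4$, the optimal sets have an odd number of vertices, unbounded as one approaches the disk, and all these vertices but at most one lie on the circumcircle. The exceptional vertex does occur: in particular, the Reuleaux triangle is not optimal for its own width and circumradius.
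\end{abstract}

\section{Introduction}

Throughout, $\mathcal K$ is the set of planar convex bodies. Santal\'o \cite{San} asked for all the inequalities relating any three of the area $A$, perimeter $P$, diameter $D$, inradius $r$, circumradius $R$ and minimal width $w$ of such a body. Equivalently, one has to describe the range of the normalized triple, called its {\it Blaschke--Santal\'o diagram}. He treated six of the twenty triples. Further ones were settled in \cite{HC1,HS,HC2,BHS}, and $(A,D,r)$ was settled by Delyon, Henrot and Privat \cite{DHP}.

The triple $(A,R,w)$ is listed as open in \cite{DHP} and in \cite{GM}. Gonz\'alez Merino \cite{GM} proved that the area is largest for the intersection of a disk with a concentric strip. The lower bounds available are those of P\'al \cite{Pal}, of Henk and Tsintsifas \cite{HT} and of \cite{GM}. They are sharp only for the equilateral triangle, the segment or the disk. For $w\leq 3R/2$ the minimum can be deduced from known results. The real problem is the range $3R/2<w<2R$. The closest result there is due to Henrot and Lucardesi \cite{HL}, who minimized the area among bodies of {\it constant} width lying in a given annulus. Their optimal sets are Reuleaux polygons in which all arcs but a few have an extremal length.

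In this paper we determine the minimal area when $3R/2\leq w\leq 7R/4$ and when $(5+\sqrt5)R/4\leq w\leq 2R$. We do not determine it between these two ranges, and we do not discuss uniqueness.

The method has points in common with that of \cite{DHP}. There, the part of the boundary which saturates a width constraint is treated as a control, coupled with its antipodal part. A switching function decides which arcs can occur, perturbations of the flat parts restrict their arrangement, and a few explicit families are finally compared. Here we use a switching function and a final comparison for the constraint $w\geq1$ in place of an upper bound on the diameter. We also use Lassak's description of reduced bodies \cite{La1}. Two further ingredients are needed. We cut the body at its contacts with the circumcircle and forget convexity at these points, which makes the pieces independent. We then use a second order condition to show that each piece has at most two edges.

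Section~\ref{sec:main} states the results and Section~\ref{sec:diag} describes the diagram. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}. We use the following notation.
\begin{itemize}
\item $u(\theta)=(\cos\theta,\sin\theta)$ and $u^\perp(\theta)=u(\theta+\pi/2)$.
\item $x\cdot y$ is the inner product and $x\times y=x_1y_2-x_2y_1$.
\item $B_R$ is the closed disk of radius $R$ centered at the origin.
\end{itemize}

\subsection{Optimization problem and main results}\label{sec:main}

Given $0<w<2R$, we study
\begin{equation}\label{P}\tag{$\mathcal P_{\min}$}
\boxed{\inf\{A(K):\ K\in\mathcal K,\ w(K)=w,\ R(K)=R\}.}
\end{equation}
A solution exists by Blaschke's selection theorem, since $A$, $w$ and $R$ are continuous for the Hausdorff distance. We begin with thin bodies. The next statement combines inequalities of Kubota \cite{Ku} and of Hern\'andez Cifre and Segura Gomis \cite{HS}, and we claim no novelty for it.

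\begin{theorem}\label{thm1}
Let $w\leq 3R/2$ and let $\alpha\in[\pi/3,\pi/2)$ solve $4R\sin^2\alpha\cos\alpha=w$. The value of \eqref{P} is $wR\sin\alpha$. It is attained by the isosceles triangle with base angles $\alpha$.
\end{theorem}

In the remaining range we normalize $w=1$, so that $1/2<R\leq 2/3$. Set
$$
b=\sqrt{2R-1},\qquad \varphi_-=\arccos\frac{1-R}{R}=2\arctan b,\qquad \varphi_+=2\arccos\frac1{2R}.
$$
For $\varphi\in[0,\varphi_+]$, define $\gamma(\varphi)\in[0,\pi/2)$ by $2R\cos(\varphi/2)\cos\gamma(\varphi)=1$. For $s\in[0,\varphi_-]$, let
\begin{gather*}
c(\varphi)=\tan\gamma(\varphi)-\gamma(\varphi)-R^2\sin\varphi,\\
d(s)=R^2\sin 2s-2\arctan(R\sin s),\qquad \sigma(s)=2\arctan(R\sin s)-s.
\end{gather*}
We call a triple $(M,\varphi,s)$ {\it admissible} if
$$
M\geq3\text{ is odd},\qquad \varphi_-\leq\varphi\leq\varphi_+,\qquad 0\leq s\leq\varphi_-,\qquad M\varphi+2s=\pi .
$$

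\begin{definition}[The sets $K_{M,\varphi,s}$]\label{defK}
Let $(M,\varphi,s)$ be admissible, with $\varphi/2-\gamma(\varphi)\geq\sigma(s)$. Put $v_j=(-1)^jR\,u(j\varphi)$ for $0\leq j\leq M$. If $s=0$, then $v_M=v_0$. If $s>0$, add the point $v_{M+1}=(1-R\cos s)\,u(M\varphi+s)$. In both cases we get a closed star polygon. For each vertex $v_j$, join its two neighbours by the shortest path which stays outside the open unit disk centered at $v_j$. This path consists of a segment, an arc and a segment, possibly degenerate. The body bounded by these paths is denoted $K_{M,\varphi,s}$.
\end{definition}

We shall check that this body is convex, with minimal width $1$, circumradius $R$ and area $\pi/2+Mc(\varphi)+d(s)$. For $s=0$, it is the regular $M$-gon when $\varphi=\varphi_-$ and the regular Reuleaux $M$-gon when $\varphi=\varphi_+$. The sets $K_{3,\pi/3,0}$ are those of Yamanouti \cite{Ya}, see also \cite{Sh}. For $0<s<\varphi_-$, the vertex $v_{M+1}$ lies inside the circumcircle and faces a chord of that circle.

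\begin{theorem}\label{thm2}
Let $w=1$ and $1/2<R\leq2/3$, and set
$$
L(R)=\min\Big\{\frac\pi2+Mc(\varphi)+d(s):\ (M,\varphi,s)\text{ admissible}\Big\},\qquad
\Pi(R)=\frac\pi4\,\frac{(1-b^2)\,b}{\arctan b}.
$$
If $R\leq1-1/\sqrt5$ or $R\geq4/7$, the value of \eqref{P} is $L(R)$, and it is attained by one of the sets $K_{M,\varphi,s}$. For the other values of $R$, it is at least $\min\{L(R),\Pi(R)\}$.
\end{theorem}

Thus $L(R)$ is the least of finitely many minima of elementary functions of one variable. Near the triangle it has a closed form.

\begin{corollary}\label{cor}
If $w=1$ and $3/5\leq R\leq2/3$, then
$$
A\geq\frac\pi2+3\sqrt{3R^2-1}-3\arccos\frac1{\sqrt3R}-\frac{3\sqrt3}2R^2,
$$
with equality for the Yamanouti set $K_{3,\pi/3,0}$.
\end{corollary}

\begin{remark}
For $R=1/\sqrt3$, the only admissible triple with $s=0$ gives the Reuleaux triangle, of area $0.7047\ldots$ The triple $(3,3\pi/10,\pi/20)$ gives $0.6983\ldots$ Hence the optimal triple has $s>0$.
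\end{remark}

\subsection{The Blaschke--Santal\'o diagram for $(A,R,w)$}\label{sec:diag}

We use the coordinates $x=w/(2R)$ and $y=A/(\pi R^2)$, so that the diagram $\mathcal D$ lies in the unit square and the disk is the point $(1,1)$. By \cite{GM}, its upper boundary is the graph of
$$
y^+(x)=\frac2\pi\big(\arcsin x+x\sqrt{1-x^2}\big).
$$
By Theorems~\ref{thm1} and~\ref{thm2}, its lower boundary is
$$
y^-(x)=\begin{cases}
\dfrac{2x}{\pi}\sin\alpha,\quad\text{where }2\sin^2\alpha\cos\alpha=x,& 0<x\leq\frac34,\\[3mm]
\dfrac{4x^2}{\pi}\,L\Big(\dfrac1{2x}\Big),& \frac34\leq x\leq\frac78\ \text{ or }\ \frac{5+\sqrt5}8\leq x<1.
\end{cases}
$$

Every vertical segment between the two boundaries belongs to $\mathcal D$. Indeed, let $K\subset B_R$ solve \eqref{P}, let $S$ be a strip of width $w$ containing $K$, and put $K'=B_R\cap S$. The Minkowski combinations of $K$ and $K'$ lie between these two bodies, so they have the same $R$ and $w$. Next consider $B_R\cap((1-t)S+t(-S))$ for $0\leq t\leq1/2$. This set contains a diameter of $B_R$ and the body $(1-t)K'+t(-K')$, so it again has the same $R$ and $w$. We have joined $K$ continuously to the maximizer.

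\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

Let $K$ be a competitor in \eqref{P}. Kubota's inequality reads $A\geq wD/2$, so it is enough to prove $D\geq2R\sin\alpha$. This is clear if $D=2R$. Otherwise $K$ contains an acute triangle inscribed in its circumcircle, with angles $\alpha_1\geq\alpha_2\geq\alpha_3$. Since $\alpha_2-\alpha_3\leq3\alpha_1-\pi$, the least height of this triangle satisfies
$$
w\geq2R\sin\alpha_2\sin\alpha_3=R\big(\cos(\alpha_2-\alpha_3)+\cos\alpha_1\big)\geq4R\sin^2\alpha_1\cos\alpha_1 .
$$
The function $\sin^2\cos$ decreases on $[\pi/3,\pi/2]$. Hence $\alpha_1\geq\alpha$ and $D\geq2R\sin\alpha_1\geq 2R\sin\alpha$. The isosceles triangle gives equality at each step.

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

From now on $w=1$ and $1/2<R\leq2/3$. We first replace convex bodies by finite chains of points. We then describe the optimal chains between two contacts with $\partial B_R$, and finally compare the configurations which remain.

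\subsection{Reduction to chains}

\begin{definition}
A {\rm chain} with $m$ edges consists of points $V_0,\dots,V_m$ and of numbers $\vartheta_i\in\R$, $\gamma_i\in[0,\pi/2)$ such that
$$
V_i+V_{i+1}=u(\vartheta_i)/\cos\gamma_i\qquad(0\leq i<m).
$$
With $\theta_i^-=\vartheta_{i-1}+\gamma_{i-1}$ and $\theta_i^+=\vartheta_i-\gamma_i$, we require at each interior index that
$$
\tau_i:=\theta_i^+-\theta_i^-\geq0\quad\text{and}\quad\vartheta_i-\vartheta_{i-1}\leq\pi .
$$
The {\rm vertices} are the points $v_i=(-1)^iV_i$. We write $t_i=\tan\gamma_i$, and the {\rm energy} is
$$
E=\sum_{i=0}^{m-1}\big(t_i-\gamma_i-V_i\times V_{i+1}\big).
$$
The chain is {\rm closed} if $m$ is odd and it extends to a chain indexed by $\mathbb Z$ with $V_{i+m}=-V_i$ and $\vartheta_{i+m}=\vartheta_i+\pi$.
\end{definition}

Rigid motions act on chains through the vertices $v_i$. From the definition,
\begin{equation}\label{edge}
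V_{i-1}+V_i=u(\theta_i^-)-t_{i-1}u^\perp(\theta_i^-),\qquad V_i+V_{i+1}=u(\theta_i^+)+t_iu^\perp(\theta_i^+).
\end{equation}
Hence $V_{i-1}$ is joined to $V_{i+1}$ by a $C^1$ path $\Gamma_i$ made of a segment of length $t_{i-1}$, the arc $u(\theta)-V_i$ with $\theta_i^-\leq\theta\leq\theta_i^+$, and a segment of length $t_i$.

\begin{lemma}\label{lem:body}
For a closed chain, the paths $\Gamma_1,\Gamma_3,\dots,\Gamma_{2m-1}$ bound a convex body of minimal width $1$ and area $\pi/2+E$.
\end{lemma}
\begin{proof}
These paths form a closed curve whose normal turns monotonically by $2\pi$, so the curve is convex. The width in the direction $u(\theta)$ equals $1$ on $[\theta_i^-,\theta_i^+]$. It equals $(V_i+V_{i+1})\cdot u(\theta)\geq1$ on $[\theta_i^+,\theta_{i+1}^-]$. Finally,
$$
\int_{\Gamma_i}x\times dx=t_{i-1}+\tau_i+t_i-V_{i-1}\times V_i-V_i\times V_{i+1}.
$$
The odd indices modulo $2m$ run once through the indices modulo $m$, and $\sum(\tau_i+2\gamma_i)=\pi$. Green's formula gives the area.
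\end{proof}

A convex body is {\it reduced} if every convex body properly contained in it has a smaller minimal width. A body with $w\geq1$ contains a reduced body with $w=1$. We use the following theorem of Lassak \cite{La1}, see also \cite{LM}.

\medskip
{\it Let $K$ be reduced with $w(K)=1$, and let $Z$ be the closed set of angles $\theta$ for which the width in the direction $u(\theta)$ is $1$. For $\theta\in Z$ there is exactly one pair $x(\theta),x(\theta+\pi)\in K$ with difference $u(\theta)$. If $(\theta_1,\theta_2)$ is a component of $\R\setminus Z$, then $[x(\theta_1),x(\theta_2)]$ and $[x(\theta_1+\pi),x(\theta_2+\pi)]$ are contained in $\partial K$ and have length $\tan\frac{\theta_2-\theta_1}2$. One of them is orthogonal to $u(\theta_1)$ and the other to $u(\theta_2)$.}
\medskip

The next lemma is a variant of the approximation theorem of \cite{La2}.

\begin{lemma}\label{lem:approx}
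If $K\subset B_R$ and $w(K)\geq1$, then $A(K)\geq\pi/2+\inf E$, the infimum being taken over the closed chains contained in $B_R$.
\end{lemma}
\begin{proof}
Replacing $K$ by $(1-\varepsilon)K+\varepsilon B_{1/2}$ and then by a reduced subset, we may assume that $K$ is reduced, has minimal width $1$ and lies in the interior of $B_R$. For $\theta\in Z$ put $X(\theta)=x(\theta)$ and $Y(\theta)=-x(\theta+\pi)$, so that $X+Y=u$. Given $\delta<\pi/2$, subdivide an interval of length $\pi$ at finitely many points of $Z$, so that each piece has length at most $\delta$ or is the closure of a component of $\R\setminus Z$.

Let $[\theta_1,\theta_2]$ be a piece, and write $X_j=X(\theta_j)$, $Y_j=Y(\theta_j)$. We build a chain from $X_1$ or $Y_1$ to $X_2$ or $Y_2$, all of whose angles $\vartheta_i\pm\gamma_i$ lie in $[\theta_1,\theta_2]$. Set $z=Y_1+X_2$ and $z'=X_1+Y_2$. For a component of $\R\setminus Z$, Lassak's theorem shows that $z$ or $z'$ is a single edge with $\vartheta-\gamma=\theta_1$ and $\vartheta+\gamma=\theta_2$.

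Consider a short piece. Both $z$ and $z'$ belong to $K-K$, and $z+z'=u(\theta_1)+u(\theta_2)$. Hence both lie in the parallelogram
$$
\cos(\theta_2-\theta_1)\leq z\cdot u(\theta_j)\leq1\qquad(j=1,2),
$$
which is contained in the sector between $u(\theta_1)$ and $u(\theta_2)$. If $|z|\geq1$ or $|z'|\geq1$, the corresponding single edge is suitable. Otherwise write
$$
Y_2-Y_1=u(\theta_2)-z=z'-u(\theta_1)=2\sin\eta\;u^\perp(\bar\theta),\qquad\bar\theta\in[\theta_1,\theta_2].
$$
The inequalities $|z|,|z'|<1$ give $[\bar\theta-\eta,\bar\theta+\eta]\subset[\theta_1,\theta_2]$. We take the chain $Y_1,\ u(\bar\theta-\eta)-Y_1,\ Y_2$, whose two edges have $\gamma=0$.

We concatenate these chains, inserting the edge $X(\theta),Y(\theta)$ at a subdivision point when needed. Since $X(\theta+\pi)=-Y(\theta)$, the result is a closed chain. The support function of its body agrees with that of $K$ at the subdivision points and on the long pieces. So this body tends to $K$ as $\delta\to0$, and it lies in $B_R$ for small $\delta$. Lemma~\ref{lem:body} concludes the proof.
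\end{proof}

For a chain contained in $B_R$ we have $1/\cos\gamma_i\leq4/3$, hence $\gamma_i<\pi/4$. Moreover $V_i\cdot u(\vartheta_i)$ and $V_i\cdot u(\vartheta_{i-1})$ are at least $1-R>0$. Thus $V_i$ has a unique polar angle $\psi_i$ at distance less than $\pi/2$ from $\vartheta_{i-1}$ and $\vartheta_i$.

\begin{lemma}\label{lem:path}
Let $i$ be an interior index of a chain contained in $B_R$. Then $\Gamma_i\subset B_R$. If $|V_{i-1}|=R$ and $\Gamma_i$ is not a point, then $\psi_{i-1}<\theta_i^-$. If in addition $|V_i|=R$, then $\psi_{i-1}\leq\psi_i$. The symmetric statements hold for $V_{i+1}$.
\end{lemma}
\begin{proof}
Since $V_i\cdot u(\theta)>0$ on $[\theta_i^-,\theta_i^+]$, the function $|x|^2$ is strictly convex in the arc length along $\Gamma_i$. This gives the inclusion. If $|V_{i-1}|=R$, this function has a negative derivative at $V_{i-1}$, that is $\psi_{i-1}<\theta_i^-$. As the first segment lies in $B_R$, we also have $2R\sin(\theta_i^--\psi_{i-1})\geq t_{i-1}$. If $|V_i|=R$ and $\varphi=\psi_i-\psi_{i-1}$, the left-hand side equals
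$$
2R\sin(\varphi/2+\gamma_{i-1})=2R\sin(\varphi/2)\cos\gamma_{i-1}+t_{i-1}.
$$
Hence $\varphi\geq0$.
\end{proof}

We can now check the properties of $K_{M,\varphi,s}$. Its vertices define a closed chain in which $M$ edges have $\gamma_i=\gamma(\varphi)$ and, if $s>0$, two edges have $t_i=R\sin s$. The numbers $\tau_i$ are
\begin{itemize}
\item $\varphi-2\gamma(\varphi)$ between two edges of the first kind, which is nonnegative because $\gamma(\varphi)\leq\gamma(\varphi_-)=\varphi_-/2$;
\item $0$ at $v_{M+1}$, and $\varphi/2-\gamma(\varphi)-\sigma(s)\geq0$ at its two neighbours.
\end{itemize}
The energy is $Mc(\varphi)+d(s)$, so Lemmas~\ref{lem:body} and~\ref{lem:path} give the width, the area and the inclusion in $B_R$. The angular gaps between the vertices lying on $\partial B_R$ are at most $2\varphi+2s<\pi$. Hence the circumradius is $R$.

\subsection{Geometrical description of optimal blocks}

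A {\it block} is a chain contained in $B_R$ with $|V_0|=|V_m|=R$, whose {\it angle} $\Phi=\psi_m-\psi_0$ belongs to $[0,\pi]$. No convexity condition is imposed at its two ends.

\begin{proposition}\label{prop:block}
For every block with $m$ edges, there exist $\varphi_1,\dots,\varphi_M\in[0,\varphi_+]$ and $s_1,\dots,s_k\in[0,\varphi_-]$ such that $M+2k\leq m$, $M\equiv m\pmod2$, and
$$
\sum\varphi_i+2\sum s_j=\Phi,\qquad E\geq\sum c(\varphi_i)+\sum d(s_j).
$$
\end{proposition}

The proof occupies this subsection and proceeds by induction on $m$. The case $m=0$ is empty, and $E=c(\Phi)$ if $m=1$. Let $m\geq2$. By compactness, we may assume that the block minimizes $E$ among those with the same $m$, $V_0$, $V_m$ and $\Phi$. Three cases follow from the induction hypothesis.
\begin{itemize}
\item Some $\Gamma_j$ is a point. We delete $V_j$ and $V_{j+1}=V_{j-1}$, which changes neither $E$ nor $\Phi$.
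\item No $\Gamma_j$ is a point, and some interior vertex lies on $\partial B_R$. We cut the block there. By Lemma~\ref{lem:path} both parts have a nonnegative angle, so both are blocks.
\item No $\Gamma_j$ is a point, and $v_0=v_m$. A rotation about $v_0$ preserves $E$ and $\Phi$. We rotate until an interior vertex reaches $\partial B_R$, and we are in the previous case.
\end{itemize}
We therefore assume that no $\Gamma_j$ is a point, that all the interior vertices lie in the interior of $B_R$, and that $v_0\neq v_m$. By Lemma~\ref{lem:path},
\begin{equation}\label{turn}
\psi_0<\theta_1^-\leq\theta_{m-1}^+<\psi_m .
\end{equation}
The quantity
$$
I=E+v_m\times v_0=\sum(t_i-\gamma_i)+\sum v_i\times v_{i+1}+v_m\times v_0
$$
is invariant under rigid motions. So our chain is a local minimizer of $I$ under the single constraint that $|v_m-v_0|$ is fixed.

Call an index $j$ {\it tight} if $0<j<m$ and $\tau_j=0$, and {\it loose} otherwise. Write $S_i=\sin^2\gamma_i$ and $C_i=\cos^2\gamma_i$. The first order conditions are expressed by a switching function $\mu$. The computation is postponed to Appendix~\ref{app}.

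\begin{lemma}\label{lem:opt}
There exist $\lambda\in\{0,1\}$ and $\kappa\in\R$, not both zero, with the following properties. The function $\lambda I+\kappa|v_m-v_0|^2$ is stationary with respect to each positive $\gamma_i$. Set
\begin{gather*}
\mu(x)=\lambda(x-v_0)\cdot(v_m-x)+2\kappa\,(v_m-x)\times(v_m-v_0),\qquad\mu_j=\mu(v_j),\\
g_j=(-1)^{j+1}\nabla\mu(v_j),\qquad P_j^\pm=g_j\cdot u(\theta_j^\pm)-\lambda,\qquad Q_j^\pm=\mp\,g_j\cdot u^\perp(\theta_j^\pm).
\end{gather*}
Then $\mu_j\geq0$, with equality if $j$ is loose, and:
\begin{enumerate}
\item[(a)] if $\gamma_i>0$, then
$$
P_{i+1}^-=\lambda S_i+2\mu_iC_i,\qquad t_iQ_{i+1}^-=\mu_{i+1}+\mu_i\cos2\gamma_i-\lambda t_i^2S_i,
$$
and $P_i^+$, $Q_i^+$ are given by the same formulas with $\mu_i$ and $\mu_{i+1}$ exchanged;
\item[(b)] if $\gamma_i=0$, then $P_{i+1}^-=-P_i^+=\mu_i-\mu_{i+1}$ and $Q_{i+1}^-=Q_i^+$, and the latter number is nonpositive if $i$ and $i+1$ are loose;
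\item[(c)] if $j$ is tight, then $P_j^-=P_j^+$ and $Q_j^-+Q_j^+=0$.
\end{enumerate}
\end{lemma}

These conditions are symmetric under reversal of the chain. Note also that a tight index cannot have two adjacent edges with $\gamma=0$, since $\Gamma_j$ is not a point.

\begin{lemma}
We have $\lambda=1$.
\end{lemma}
\begin{proof}
Suppose $\lambda=0$. Then $\mu$ is affine and nonconstant, so no $g_j$ vanishes.

Assume first that $\gamma_0=0$. If $1$ is loose, then $P_1^-=0$ and $Q_1^-<0$, whence $P_1^+=Q_1^-\sin\tau_1<0$. This contradicts (a) or (b), because $\mu_1=0$. If $1$ is tight, then $\gamma_1>0$ and $-\mu_1=P_1^-=P_1^+=2\mu_2C_1$. So $\mu_1=\mu_2=0$, and (a) gives $g_1=0$, which is impossible.

Assume now that $\gamma_0>0$. Then $P_1^-=0$ and $Q_1^-=\mu_1/t_0$, so $\mu_1>0$ and $1$ is tight. Thus $Q_1^+<0$, which forces $\gamma_1=0$ by (a). Then $\mu_2=\mu_1>0$, so $2$ is tight and $\gamma_2>0$. From $P_2^+=0$ we get $\mu_3=0$, and from $Q_2^+=Q_1^-$ we get $t_2=t_0$. With $n=u^\perp(\theta_1^-)$, this means
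$$
V_2=V_0+t_0n,\qquad V_1=V_3-t_0n .
$$
Decrease $t_0$ in these formulas, keeping $V_0$ and $V_3$ fixed. The sum $V_0\times V_1+V_1\times V_2+V_2\times V_3$ remains equal to $V_0\times V_3$, and $\theta_3^-$ decreases. We obtain a block with smaller energy, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tight}
Every interior index is tight, and every $\gamma_i$ is positive.
\end{lemma}
\begin{proof}
We first show that an edge with $\gamma_j=0$ has two loose ends. Otherwise, by symmetry, $j$ is tight. Then $\gamma_{j-1}>0$ and $\mu_{j+1}-\mu_j=P_j^+=P_j^->0$. So $j+1$ is tight, and the same argument gives $\mu_j-\mu_{j+1}>0$, which is absurd. In particular, $P_j^\pm\geq0$ for all $j$.

Let now $j$ be an interior loose index. The vector $g_j$ makes acute angles with $u(\theta_j^-)$ and $u(\theta_j^+)$, and $0<\tau_j<\pi$. Hence $Q_j^-+Q_j^+>0$, and by symmetry we may assume $Q_j^->0$. Then $\gamma_{j-1}>0$ by (b), and $\mu_{j-1}>t_{j-1}^2S_{j-1}$ by (a). So $j-1$ is tight and $\gamma_{j-2}>0$. The equality $P_{j-1}^-=P_{j-1}^+$ reads $S_{j-2}+2\mu_{j-2}C_{j-2}=S_{j-1}$, and gives $t_{j-2}\leq t_{j-1}$. Therefore
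$$
Q_{j-1}^-\geq\frac{\mu_{j-1}}{t_{j-2}}-t_{j-2}S_{j-2}\geq\frac{\mu_{j-1}}{t_{j-1}}-t_{j-1}S_{j-1}=Q_{j-1}^+>0,
$$
in contradiction with (c).
\end{proof}

From now on we write $\theta_j=\theta_j^\pm$ at the interior indices.

\begin{lemma}\label{lem:two}
We have $m=2$ and $t_0=t_1$.
\end{lemma}
\begin{proof}
Write $t,S,C$ for $t_0,S_0,C_0$. Condition (c) at $j=1$ gives $S=S_1+2\mu_2C_1$. Hence $t_1\leq t$, with equality if $m=2$. We assume $m\geq3$ and look for a contradiction.

\medskip\noindent{\bf Step 1: the first edge.} Eliminating $\mu_2$ in (a), we find
$$
2tQ_1^-=2\mu_1+S-(1+S)t^2,\qquad2t_1Q_1^+=2\mu_1+S-(1+S)t_1^2 .
$$
So $Q_1^-+Q_1^+=0$ is equivalent to $2\mu_1+S=(1+S)tt_1$. Set $Q=Q_1^-$. Then $Q=\mu_1/t-tS=(1+S)(t_1-t)/2$. Since $\mu_1\geq0$ and $t_1\leq t$, we obtain
\begin{equation}\label{first}
-tS\leq Q\leq0,\qquad t_1\geq\frac t{1+2t^2}.
\end{equation}
The analogous relations hold for the last edge.

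\medskip\noindent{\bf Step 2: the first and last edges are congruent.} Put $y_j=1-2\mu_j$. Condition (c) gives $y_{j-1}C_{j-1}=y_{j+1}C_j$, so $\nu=y_iy_{i+1}C_i$ does not depend on $i$. Since $\lambda=1$, the quantity $\mu_j+|g_j|^2/4$ does not depend on $j$ either. For this $\nu$, define functions of $t$ by
$$
\bar\mu=\frac{1-\nu(1+t^2)}2,\qquad\bar Q=\frac{\bar\mu}t-tS,\qquad F=\bar\mu+\frac{(1+S)^2+\bar Q^2}4,
$$
where $S=t^2/(1+t^2)$ and $C=1-S$. At $t=t_0$ they take the values $\mu_1$, $Q_1^-$ and $\mu_1+|g_1|^2/4$. At $t=t_{m-1}$ they take the corresponding values for the index $m-1$. Thus $F(t_0)=F(t_{m-1})$.

Between $t_0$ and $t_{m-1}$ we have $t<1$ and $\bar\mu\geq0$. Hence $\nu+\bar\mu/t^2=C+\bar\mu(t^{-2}-2C)\geq C$, and
$$
\bar Q'=-\nu-\bar\mu/t^2-S-2SC\leq-C-S-2SC<0 .
$$
So $-tS\leq\bar Q\leq0$ on this interval, and $4S+\bar Q'\leq2S^2+2S-1$. Differentiating $F$, we get
$$
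F'=tS^2(1+S)+\frac{\bar Q}2\,(4S+\bar Q')\geq tS^2(1+S)-\frac{tS}2\max\{0,\,2S^2+2S-1\}>0 .
$$
It follows that $t_{m-1}=t$ and $Q_{m-1}^+=Q$.

\medskip\noindent{\bf Step 3: sliding the two ends.} Let $\Psi=\theta_{m-1}-\theta_1$, which lies in $(0,\pi)$ by \eqref{turn}. Let $\bar\theta=(\theta_1+\theta_{m-1})/2$ and $\epsilon=(-1)^m$. From $g_0+g_1=2(V_0+V_1)$ and \eqref{edge},
$$
g_0=C\,u(\theta_1)-(2t+Q)\,u^\perp(\theta_1).
$$
So $g_0$ has polar angle $\theta_1-\eta$, where $\eta\in(0,\pi/2)$ satisfies $\tan\eta=(2t+Q)/C\geq2t$ by \eqref{first}. By Step~2, $g_m$ has the same norm and polar angle $\theta_{m-1}+\eta$.

The critical point $o'$ of $\mu$ satisfies $g_0=2(v_0-o')$ and $g_m=2\epsilon(v_m-o')$. Put $\chi=\Psi/2+\eta\in(0,\pi)$. Writing $\nabla\mu(o')=0$, we find
$$
2\kappa=\cot\chi\quad(m\text{ even}),\qquad2\kappa=-\tan\chi\quad(m\text{ odd}).
$$
If $m$ is odd, then $2(V_0+V_m)=g_0+g_m=2|g_0|\cos\chi\;u(\bar\theta)$. Moreover $\Phi<\pi$ because $v_0\neq v_m$, and $\psi_0<\bar\theta<\psi_m$. Hence $(V_0+V_m)\cdot u(\bar\theta)>0$, and $\chi<\pi/2$ in this case.

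We now vary only $t_0$ and $t_{m-1}$. By \eqref{edge}, this slides $V_0$ in the direction $-u^\perp(\theta_1)$ and $V_m$ in the direction $u^\perp(\theta_{m-1})$, and leaves the other vertices fixed. The vector $v_m-v_0$ is parallel to $u^\perp(\bar\theta)$ if $m$ is even, and to $u(\bar\theta)$ if $m$ is odd. So the two partial derivatives of $|v_m-v_0|^2$ are equal and nonzero. The constraint therefore defines a curve tangent to $(1,-1)$. Along this curve, the second order coefficient of $I$ is that of $I+\kappa|v_m-v_0|^2$ in the direction $(1,-1)$, namely
$$
\Delta=2tC^2-\epsilon\sin\Psi+2\kappa(1-\epsilon\cos\Psi).
$$
If $m$ is odd, then
$$
\Delta=2tC^2-\frac{2\cos(\Psi/2)\sin\eta}{\cos\chi}\leq2tC^2-2\tan\eta<0 .
$$
If $m$ is even, then $\Psi\geq2\gamma_1+2\gamma_{m-2}$, and \eqref{first} gives $\cot(\Psi/2)\leq(1+2t^2)/(2t)$. Hence
$$
\Delta=2tC^2-\frac2{\cot\eta+\cot(\Psi/2)}\leq2tC^2-2tC<0 .
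$$
In both cases the block is not a local minimizer.
\end{proof}

We can now finish the proof of Proposition~\ref{prop:block}. Put $s=\Phi/2$. By Lemma~\ref{lem:two} and \eqref{edge}, we have $t_0=t_1=R\sin s$ and $V_1=(1-R\cos s)\,u(\theta_1)$. The condition $|V_1|<R$ means $s<\varphi_-$, and the energy is $d(s)$. \qed

\subsection{Comparison}

For $N\in\mathbb N$, let $\Lambda_N$ be the minimum of
$$
\frac\pi2+\sum_{i=1}^Mc(\varphi_i)+\sum_{j=1}^kd(s_j)
$$
over the lists with $M$ odd, $M+2k\leq N$, $\varphi_i\in[0,\varphi_+]$, $s_j\in[0,\varphi_-]$ and $\sum\varphi_i+2\sum s_j=\pi$. A closed chain in $B_R$ can be translated until a vertex meets $\partial B_R$. It is then a block of angle $\pi$. By Lemma~\ref{lem:approx} and Proposition~\ref{prop:block}, every competitor in \eqref{P} satisfies
\begin{equation}\label{lower}
A(K)\geq\lim_{N\to\infty}\Lambda_N .
\end{equation}
We fix $N$ large enough to have $\Lambda_N\leq L(R)$, and study a minimizing list.

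\subsubsection{Three types of minimizing lists}

Set
\begin{align*}
p(\varphi)&=-c'(\varphi)=R\sin\gamma(\varphi)\sin(\varphi/2)+R^2\cos\varphi,\\
q(s)&=-\tfrac12d'(s)=\frac{R\cos s}{1+R^2\sin^2s}-R^2\cos2s,
\end{align*}
and $\omega=-c(\varphi_-)/\varphi_-$, $\beta=p(\varphi_-)-\omega$. Direct substitution gives
$$
d(\varphi_-)=2c(\varphi_-),\qquad\sigma(\varphi_-)=0,\qquad\Pi(R)=\frac\pi2-\pi\omega,\qquad
\beta=\frac{1-b^2}4\Big(\frac b{\arctan b}-1+b^2\Big).
$$
Since $1\leq b/\arctan b\leq1+b^2/3$, we have
\begin{equation}\label{beta}
\tfrac14(1-b^2)b^2\leq\beta\leq\tfrac13(1-b^2)b^2 .
\end{equation}

\begin{lemma}\label{lem:cd}
\begin{enumerate}
\item[(i)] We have $p>p(\varphi_-)$ on $[0,\varphi_-)$, and $p$ is strictly decreasing on $[\varphi_-,\varphi_+]$. Consequently $c(\varphi)+\omega\varphi\geq\beta(\varphi_--\varphi)$ on $[0,\varphi_+]$.
\item[(ii)] The functions $d$ and $\sigma$ are strictly concave on $[0,\varphi_-]$, and $d(s)+2\omega s\geq\sigma(s)/3\geq0$.
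\item[(iii)] We have $\varphi/2-\gamma(\varphi)\geq\varphi-\varphi_-$ on $[\varphi_-,\varphi_+]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With $x=\sin(\varphi/2)$,
$$
p=R^2-2R^2x^2+x\sqrt{R^2-\tfrac1{4(1-x^2)}} .
$$
The square root is concave and decreasing in $x$, so $p$ is strictly concave in $x$. It remains to note that $p(0)-p(\varphi_-)=b^4/2>0$.

(ii) Let $z=R\cos s\geq1-R\geq1/3$ and $X=R^2\sin^2s$. Then $\sigma''=-2W$ and $q'=4zR\sin s-W$, where
$$
W=R\sin s\;\frac{1+X+2z^2}{(1+X)^2}.
$$
If $z\geq1/2$, then $1+2z^2\leq3z$. If $z<1/2$, then $X\geq(1-z)^2-z^2=1-2z$, so that $1+2z^2-3z=(1-z)(1-2z)\leq X$. In both cases $1+X+2z^2\leq3z+2X\leq3z(1+X)^2$. Hence $W\leq3zR\sin s$ and $q'\geq W/3$. This proves the concavity. It also shows that $d(s)+2\omega s-\sigma(s)/3$ is concave, and this function vanishes at $0$ and $\varphi_-$.

(iii) The derivative of $\varphi/2-\gamma$ is $\frac12+\frac{\tan(\varphi/2)}{2\tan\gamma}\geq1$, and this function vanishes at $\varphi_-$.
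\end{proof}

In the minimizing list, delete the $s_j$ equal to $0$ and replace each $s_j=\varphi_-$ by two angles $\varphi_i=\varphi_-$. By strict concavity of $d$, at most one $s_j$ remains. We call it $s$, and put $s=0$ if there is none. Transferring a small angle from one term to another and using Lemma~\ref{lem:cd}(i), we see that the $\varphi_i$ are either all smaller than $\varphi_-$, or all equal to some $\varphi\geq\varphi_-$.

Moreover $M\geq3$. Indeed, if $M=1$, then $s>0$ and $\varphi=\pi-2s>\pi/3\geq\varphi_-$. So $\gamma(\varphi)\leq\pi/6$, and
$$
p(\varphi)-q(s)=R\cos s\Big(\sin\gamma(\varphi)-\frac1{1+R^2\sin^2s}\Big)\leq R\cos s\,\Big(\frac12-\frac34\Big)<0 .
$$
Increasing $s$ and decreasing $\varphi$ would then lower the sum. Three types are left.

\medskip\noindent{\bf Type I: $\varphi\geq\varphi_-$ and $\varphi/2-\gamma(\varphi)\geq\sigma(s)$.} Then $\Lambda_N=L(R)$, and this is the area of $K_{M,\varphi,s}$.

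\medskip\noindent{\bf Type II: $\varphi\geq\varphi_-$ and $\varphi/2-\gamma(\varphi)<\sigma(s)$.} Then $\varphi-\varphi_-<\sigma(s)$, and Lemma~\ref{lem:cd} gives
\begin{equation}\label{II}
\Lambda_N\geq\Pi(R)+\Big(\frac13-M\beta\Big)\sigma(s)\geq\Pi(R).
\end{equation}
For the last inequality, use $M\leq\pi/(2\arctan b)$, $\arctan b\geq b(1-b^2)$ and \eqref{beta}. They give $M\beta\leq\pi b/6<1/3$.

\medskip\noindent{\bf Type III: all $\varphi_i<\varphi_-$.} If $s>0$, optimality gives $q(s)\geq p(\varphi_i)>p(\varphi_-)$. Since $q$ increases,
$$
d(s)+2\omega s=2\int_s^{\varphi_-}(q-\omega)\geq2\beta(\varphi_--s).
$$
Let $n=M+2$ if $s>0$, and $n=M$ otherwise. Then $n\varphi_->\pi$, so $n\geq5$. By Lemma~\ref{lem:cd}(i),
\begin{equation}\label{III}
\Lambda_N\geq\Pi(R)+\beta\,(n\varphi_--\pi)>\Pi(R).
\end{equation}

In all cases $\Lambda_N\geq\min\{L(R),\Pi(R)\}$. With \eqref{lower}, this proves the last assertion of Theorem~\ref{thm2}. It also settles $R=2/3$ and $R=1-1/\sqrt5$, where $\Pi(R)$ is the area of $K_{3,\pi/3,0}$ and of $K_{5,\pi/5,0}$ respectively. For the other values of $R$ in the statement, it remains to exclude Types II and III.

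\subsubsection{The case $R<1-1/\sqrt5$}

We prove that $L(R)<\Pi(R)$. Here $T:=\pi/\varphi_->5$ and $b^2<\tan^2(\pi/10)<0.1056$. Put $G(\varphi)=-c(\varphi)-R(1-R)\varphi$. Then
$$
G(\varphi_-)=\tfrac12(1+b^4)\arctan b-\tfrac12(1-b^2)b\leq\bar G:=\tfrac13b^3+\tfrac35b^5 .
$$
Let $a=4b/3$ and $\varphi_*=2\arctan a$, so that $\varphi_-<\varphi_*\leq\frac43\varphi_-$. Moreover $\varphi_*<\varphi_+$, and $e=\tan\gamma(\varphi_*)$ satisfies
$$
e^2=\frac{2b^2/9+b^4}{1+a^2}\in\Big[\frac{2b^2}9,\,a^2\Big].
$$
Using $x-x^3/3\leq\arctan x\leq x-x^3/3+x^5/5$, we get
\begin{align*}
G(\varphi_*)&=\tfrac12(a-\arctan a)+\big(\tfrac12ae^2-e+\arctan e\big)+\tfrac12b^4\arctan a\\
&\geq\Big(\frac{32}{81}b^3-0.422\,b^5\Big)+\Big(\frac4{27}-\frac{2\sqrt2}{81}\Big)b^3+0.624\,b^5\ \geq\ 0.508\,b^3+0.2\,b^5 .
\end{align*}
Hence $G(\varphi_*)>\frac43\bar G$. If $T>20/3$, then $b^2<0.058$ and we even have $G(\varphi_*)>\frac75\bar G$.

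Let $M\geq5$ be the largest odd integer smaller than $T$. Then $T/M\leq7/5$, and $T/M\leq4/3$ unless $T>20/3$. Therefore
$$
G(\varphi_*)>\frac{\varphi_*}{\varphi_-}\,G(\varphi_-)\qquad\text{and}\qquad MG(\varphi_*)>TG(\varphi_-).
$$
Suppose first that $\pi/M\leq\varphi_*$. The convex function $c(\varphi)+\omega\varphi$ vanishes at $\varphi_-$ and is negative at $\varphi_*$, so it is negative at $\pi/M$. The triple $(M,\pi/M,0)$ gives $L(R)<\Pi(R)$.

Otherwise take $s=(\pi-M\varphi_*)/2\in(0,\varphi_-)$. By concavity, $d(s)\leq-2R(1-R)s$. Hence
$$
Mc(\varphi_*)+d(s)\leq-MG(\varphi_*)-\pi R(1-R)<-TG(\varphi_-)-\pi R(1-R)=-\pi\omega,
$$
and again $L(R)<\Pi(R)$.

\subsubsection{The case $4/7\leq R<2/3$}

We use the triples $(3,\pi/3,0)$ for $R\in[0.585,2/3]$ and $(3,3\pi/10,\pi/20)$ for $R\in[4/7,0.585]$. They are admissible on these intervals. Call $U_1(R)$ and $U_2(R)$ the corresponding values of $\pi/2+3c(\varphi)+d(s)$.

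Both $U_1$ and $U_2$ are convex. Indeed, $d(s)$ is convex in $R$, and for $\varphi\leq\pi/3$ and $\gamma\leq\pi/6$,
$$
\partial_R^2\,c(\varphi)=4\cos^2(\varphi/2)\,\frac{\cos^3\gamma}{\sin\gamma}-2\sin\varphi>0 .
$$
The function $\Pi$ is concave. Indeed, $b/\arctan b=\big(\int_0^1(1+b^2x^2)^{-1}dx\big)^{-1}$ is a harmonic mean of increasing affine functions of $R$, so it is increasing and concave, while $1-b^2=2-2R$ is affine and decreasing. It is therefore enough to compare at the endpoints. The decimal values below are rounded to four places.
$$
\begin{array}{c|ccc}
R&4/7&0.585&2/3\\ \hline
\Pi&0.7041&0.6873&1/\sqrt3\\
U_1&&0.6860&1/\sqrt3\\
U_2&0.7078&0.6877&
\end{array}
$$
On $[0.585,2/3)$ we get $L<\Pi$, which excludes Types II and III.

On $[4/7,0.585]$ we get $L<\Pi+0.004$. On this interval $0.7227<\varphi_-<0.7822$, and $0.03<\beta<0.0471$ by \eqref{beta}. For Type III, \eqref{III} gives $\Lambda_N>\Pi+0.014$. For Type II we have $M=3$, because $5\varphi_->\pi$. Since $\sigma(s)\leq\sigma'(0)s\leq0.17s$,
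$$
\pi-3\varphi_--0.51s<2s\leq\pi-3\varphi_-,\qquad\text{whence}\quad0.31<s<0.49 .
$$
Now $\sigma$ is increasing in $R$ and concave in $s$, and for $R=4/7$ it exceeds $0.035$ at $s=0.31$ and at $s=0.49$. So \eqref{II} gives $\Lambda_N>\Pi+0.19\times0.035>\Pi+0.006$. Both types contradict $\Lambda_N\leq L$, and Theorem~\ref{thm2} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
For $R\geq3/5$, an admissible triple has $M=3$, $\varphi\leq\pi/3$ and $s\leq s_0:=\frac12(\pi-3\arccos\frac23)$. We have
$$
p(\varphi)\geq p(\pi/3)=\tfrac12\sqrt{R^2-1/3}+\tfrac12R^2>0.261 .
$$
On $[0,s_0]$, $\partial_Rq\leq\cos s-\frac65\cos2s<0$. So $q(s)$ is at most its value for $R=3/5$ and $s=s_0$, which is less than $0.260$. The derivative of $s\mapsto3c((\pi-2s)/3)+d(s)$ is $2(p-q)>0$, so the minimum is at $s=0$.
\end{proof}

\begin{remark}
The interval left open reflects a limit of the method. For $R$ slightly larger than $1-1/\sqrt5$, the list made of five angles $\pi/5<\varphi_-$ does not come from a convex body, and our comparison cannot discard it. To treat these values, one would have to keep the constraint $\tau_i\geq0$ at the vertices lying on the circumcircle.
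\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:opt}}\label{app}

Up to a rigid motion, the chain is determined by the lengths $\ell_i=1/\cos\gamma_i$ and the angles $\alpha_j=\vartheta_j-\vartheta_{j-1}=\tau_j+\gamma_{j-1}+\gamma_j$. We choose local parameters as follows.
\begin{itemize}
\item At an interior index we use $\alpha_j$, which is unconstrained, if $j$ is loose, and $\tau_j\geq0$ if $j$ is tight.
\item On an edge we use $\ell_i\geq1$ if $\gamma_i=0$ and both ends are loose, and $\gamma_i\geq0$ otherwise.
\end{itemize}
The functions $I$ and $|v_m-v_0|^2$ are $C^1$ in these parameters, since $t_i-\gamma_i$ has derivative $\sin\gamma_i$ with respect to $\ell_i$. The Fritz John multiplier rule provides $(\lambda,\kappa)\neq0$ with $\lambda\in\{0,1\}$ such that the partial derivatives of $\mathcal L=\lambda I+\kappa|v_m-v_0|^2$ are nonnegative, and vanish for the parameters which are not at their bound.

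Recall that $I-\sum(t_i-\gamma_i)$ is twice the signed area of the closed polygon $v_0\dots v_m$. Increasing $\alpha_j$ rotates $v_{j+1},\dots,v_m$ about $v_j$. In this signed area, only the contribution $(v_j-v_0)\times(v_m-v_j)$ of the triangle $v_0v_jv_m$ varies. Hence
$$
\partial_{\alpha_j}\mathcal L=\lambda(v_j-v_0)\cdot(v_m-v_j)+2\kappa\,(v_m-v_j)\times(v_m-v_0)=\mu_j .
$$
Since $\mu_0=\mu_m=0$, this proves the assertions on the sign of $\mu_j$.

Increasing $\ell_i$ translates $v_{i+1},\dots,v_m$ in the direction $e=(-1)^{i+1}u(\vartheta_i)$. Only the contribution $(v_{i+1}-v_0)\times(v_m-v_i)$ of the quadrilateral $v_0v_iv_{i+1}v_m$ varies. Hence
$$
\partial_{\ell_i}\mathcal L=\lambda\sin\gamma_i+e\times\nabla\mu\Big(\frac{v_i+v_{i+1}}2\Big).
$$
As $\mu$ is a polynomial with quadratic part $-\lambda|x|^2$,
$$
g_i+g_{i+1}=2\lambda\ell_i\,u(\vartheta_i),\qquad\mu_{i+1}-\mu_i=\tfrac12\ell_i\,(g_i-g_{i+1})\cdot u(\vartheta_i).
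$$
It follows that
\begin{equation}\label{A1}
\partial_{\ell_i}\mathcal L=\lambda\sin\gamma_i-g_{i+1}\cdot u^\perp(\vartheta_i),\qquad g_{i+1}\cdot u(\vartheta_i)=\lambda\ell_i+(\mu_i-\mu_{i+1})\cos\gamma_i .
\end{equation}
For $\gamma_i=0$, these relations give (b). For $\gamma_i>0$, stationarity with respect to $\gamma_i$ reads $\mu_i+\mu_{i+1}+\ell_it_i\,\partial_{\ell_i}\mathcal L=0$, that is
\begin{equation}\label{A2}
g_{i+1}\cdot u^\perp(\vartheta_i)=\lambda\sin\gamma_i+(\mu_i+\mu_{i+1})\frac{\cos^2\gamma_i}{\sin\gamma_i}.
\end{equation}
Expressing \eqref{A1} and \eqref{A2} in the frame rotated by $\gamma_i$ gives the formulas for $P_{i+1}^-$ and $Q_{i+1}^-$. Those for $P_i^+$ and $Q_i^+$ follow in the same way from $g_i=2\lambda\ell_iu(\vartheta_i)-g_{i+1}$. This proves (a). Finally, (c) follows from $\theta_j^-=\theta_j^+$. \qed

\end{document}
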